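\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Vbar}{\overline V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}

\title{A Shorter Hunt for Noisy Ducks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the main results of Berglund, Gentz and
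Kuehn on folded nodes perturbed by white noise: sample paths stay in a
covariance tube until they have passed the fold, and they leave the weak canard
soon afterwards. The first result is obtained from an energy identity and
It\^o's formula. The second is obtained from Liouville's formula for the
expansion of area. The simpler arguments also give more. In particular, the
escape estimate holds for tubes of any width and for all later times, and its
decay rate carries no logarithmic loss.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this note is the passage of a noisy fast--slow system through a
folded node. Deterministic orbits near this singularity wind around a solution
called the weak canard, and can follow it for a long time after it has become
repelling \cite{Benoit,SW}. This is one of the standard sources of mixed-mode
oscillations \cite{MMO}. Berglund, Gentz and Kuehn \cite{BGK} determined what
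additive noise does to the passage. Informally, their two main results are the
following; precise statements are in Section~\ref{sec:stoch}.

\begin{itemize}
\item[(R1)] Until just after the fold, sample paths remain in a tube around a
deterministic solution. The tube is determined by the covariance of the
linearized equation, and it becomes wider and nearly circular at the fold
\cite[Theorems 6.1 and 6.2]{BGK}.
\item[(R2)] After the fold, sample paths quickly leave a neighbourhood of the
weak canard \cite[Theorem 6.4]{BGK}.
\end{itemize}

The original proofs follow the sample-path approach of \cite{BGbook} and take
up the four appendices of \cite{BGK}. They begin with a chain of coordinate
changes which puts the linearization into canonical form. Result (R1) then uses
Neishtadt's theorem on delayed Hopf bifurcations and a union bound over a fine
partition of time. For (R2), the neighbourhood is split into a region dominated
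by diffusion and a region dominated by drift. Each has its own partition of
time, the second needs an averaging transformation, and the excursions between
the two are summed by Laplace transforms. Result (R2) is applied in
\cite{BGK15}, and its method of proof is reused in \cite{BG14}. We know of no
other proof of either result.

We replace these steps by three observations.

\begin{itemize}
\item[(O1)] The deterministic equation and its linearization are both damped
oscillators, and one energy identity controls them. This gives the size of the
covariance matrix. Differentiating the covariance equation once gives its shape.
\item[(O2)] The exponential of the quadratic form defining the tube has a drift
bounded by a multiple of itself, and its mean is a Gaussian integral. This gives
concentration with no partition of time.
\item[(O3)] Past the fold, the noisy flow expands area by a factor which can be
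computed exactly. Hence the initial points that stay near the canard form a set
of small area, and a noisy path is unlikely to lie in such a set.
\end{itemize}

The ingredients have a history. The energy in (O1) is built from the well-known
first integral of the planar canard problem \cite{KS}, which has been used for
noisy systems in \cite{BL,BGK15}, by adding the usual cross term for a damped
oscillator. A different Lyapunov function gives an upper bound on the covariance
in \cite[Section B.2]{BGK}. Exponential Lyapunov functions as in (O2) are
classical \cite{Kushner}; see \cite{LJC,Wu} for recent tube estimates of this
kind. Our reduction of the nonlinear tube estimate to the linear one is taken
from \cite[Appendix C]{BGK}. The link between volume expansion and escape in
(O3) is familiar from hyperbolic dynamics \cite{BR}, and exit from unstable
equilibria of autonomous diffusions is studied in \cite{Kifer,BC}. Finally,
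Lemma~\ref{lem:density} is a density bound of a standard type
\cite{Aronson,KX}, for which we include a direct proof. None of these works is
needed to check the arguments below, which use only textbook facts on ODEs,
Lebesgue measure and It\^o calculus.

Section~\ref{sec:det} introduces the deterministic system and the one
proposition we need about it. Section~\ref{sec:stoch} states the three theorems
and compares them with those of \cite{BGK}, whose numbering we take from the
version of November 2010. Section~\ref{sec:final} comments on their scope. The
proofs are in Appendices~\ref{app:contraction}--\ref{app:escape}. The last of
these, on early jumps, is independent of the other three.

\section{Folded Nodes}
\label{sec:det}

Let $0<\mu\le1$ and $m=1+\mu$. After blow-up, the normal form of a folded node
with eigenvalue ratio $\mu$ is
\begin{equation}
\label{eq:det}
\dot x=y-x^2\;,\qquad \dot y=-mx-z\;,\qquad \dot z=\mu/2\;.
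\end{equation}
We use $z$ as time, so that \emph{a dot always stands for
$\frac\mu2\frac{\mathrm d}{\mathrm dz}$}. The \emph{weak canard} is the solution
$(x,y)=(-z,z^2-\mu/2)$.

Fix $z_0<0$ and $M\ge1$. For (R1) we consider a solution
$(x^{\det}_z,y^{\det}_z)$ of \eqref{eq:det} and assume
\begin{equation}
\label{eq:H}
\sqrt\mu\le|z_0|/2\qquad\text{and}\qquad
|x^{\det}_z|\le M\quad\text{for } z_0\le z\le\sqrt\mu\;.
\end{equation}
For small $\mu$ this is weaker than the standing assumption \cite[(B.4)]{BGK},
which requires $z_0>-1$ and $(x^{\det}_z)^2<1+\mu$. The first condition in
\eqref{eq:H} implies
\begin{equation}
\label{eq:chord}
z_0^2-z^2\ge\tfrac12|z_0|(z-z_0)\qquad\text{for } z_0\le z\le\sqrt\mu\;.
\end{equation}

\begin{notation}
The letters $c,C$ denote positive constants which depend only on $z_0$ and $M$
and may change from line to line. The same applies to the constants in
$\cO(\cdot)$, and $a\asymp b$ means $cb\le a\le Cb$. Symmetric matrices are
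compared as quadratic forms, and $\|\cdot\|$ is the operator norm. We set
\[
\lambda(z)=|z|+\sqrt\mu\;,
\]
so that $\sqrt\mu\le\lambda\le C$ on $[z_0,\sqrt\mu\,]$.
\end{notation}

The deviation $(u,v)=(x^{\det}+z,\;y^{\det}-z^2+\mu/2)$ from the weak canard
obeys
\begin{equation}
\label{eq:uv}
\dot u=v+2zu-u^2\;,\qquad \dot v=-mu\;.
\end{equation}
Let $U(z,t)$ be the principal solution of the linearization of \eqref{eq:det}
along $(x^{\det},y^{\det})$,
\begin{equation}
\label{eq:lin}
\dot\zeta=A(z)\zeta\;,\qquad
A(z)=\begin{pmatrix}-2x^{\det}_z&1\\-m&0\end{pmatrix}\;.
\end{equation}

\begin{prop}[Contraction]
\label{prop:contraction}
Assume \eqref{eq:H}. For $z_0\le t\le z\le\sqrt\mu$,
\begin{align}
|u_z|+|v_z|&\le C\e^{-c(z-z_0)/\mu}\;,\label{eq:a}\\
\|U(z,t)\|&\le C\e^{-c\lambda(z)(z-t)/\mu}\;,\label{eq:b}\\
\|U(z,t)^{-1}\|&\le C\qquad\text{if } z-t\le\mu/\lambda(z)\;.\label{eq:c}
\end{align}
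\end{prop}

We prove this in Appendix~\ref{app:contraction}. It says that at time $z$ the
linearized system remembers a stretch of the past of length about
$\mu/\lambda(z)$.

\section{Stochastic Folded Nodes}
\label{sec:stoch}

\subsection{The Blown-Up Equation}

The equation studied in \cite[Section 6]{BGK} is
\begin{equation}
\label{eq:sde}
\begin{aligned}
\mathrm dx_z&=\frac2\mu(y_z-x_z^2)\dd z+\mathrm dB^{(1)}_z\;,\\
\mathrm dy_z&=-\frac2\mu(mx_z+z)\dd z+\mathrm dB^{(2)}_z\;,
\end{aligned}
\qquad\qquad
B_z=\sqrt{\frac2\mu}\begin{pmatrix}\sigma W^{(1)}_z\\ \sigma'W^{(2)}_z\end{pmatrix}\;.
\end{equation}
Here $W^{(1)},W^{(2)}$ are independent standard Brownian motions,
$\sigma,\sigma'>0$, and the ratio $\rho=\sigma'/\sigma$ lies in $[1/M,M]$. The
deviation $\zeta=(\xi,\chi)^T=(x-x^{\det},y-y^{\det})^T$ from a deterministic
solution satisfies
\begin{equation}
\label{eq:zeta}
\mathrm d\zeta_z=\frac2\mu
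\left[A(z)\zeta_z-\begin{pmatrix}\xi_z^2\\0\end{pmatrix}\right]\dd z
+\mathrm dB_z\;.
\end{equation}
We follow paths only until they leave a tube with bounded cross-sections, so
possible explosion plays no role.

\subsection{Covariance Tubes}

Assume \eqref{eq:H} and $\zeta_{z_0}=0$. Let $\zeta^0$ solve \eqref{eq:zeta}
without the quadratic term, with the same noise and $\zeta^0_{z_0}=0$. Then
$\zeta^0_z$ is a centred Gaussian vector with covariance $\sigma^2V(z)$, where
$V(z_0)=0$ and
\begin{equation}
\label{eq:V}
\dot V=AV+VA^T+\Gamma\;,\qquad\Gamma=\diag(1,\rho^2)\;.
\end{equation}
Let $\Vbar$ be a solution of \eqref{eq:V} with a symmetric initial value
satisfying $M^{-1}\Id\le\Vbar(z_0)\le M\Id$.

\begin{thm}[Size and shape of the covariance]
\label{thm:cov}
For $z_0\le z\le\sqrt\mu$,
\begin{gather}
\frac{c}{|z|+\sqrt\mu}\Id\le\Vbar(z)\le\frac{C}{|z|+\sqrt\mu}\Id\;,
\label{eq:size}\\
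|\Vbar_{12}(z)|+|\Vbar_{22}(z)-\Vbar_{11}(z)|\le C\;.
\label{eq:shape}
\end{gather}
The same bounds hold for $V$, except that the lower bound in \eqref{eq:size} is
asserted only for $z\ge z_0+2\mu/|z_0|$.
\end{thm}

See Appendix~\ref{app:cov} for the proof. Taking diagonal entries in
\eqref{eq:size} recovers \cite[Theorem 6.1]{BGK}, with an initial layer of
length $\cO(\mu)$ in place of $\cO(\mu|\log\mu|)$.

Put $|\zeta|_z^2=\langle\zeta,\Vbar(z)^{-1}\zeta\rangle$, and let
$\tau_{\cB(r)}$ be the first-exit time from the \emph{covariance tube}
\[
\cB(r)=\bigl\{(\zeta,z)\colon z_0\le z\le\sqrt\mu,\ |\zeta|_z<r\bigr\}\;.
\]

\begin{thm}[Staying in the covariance tube]
\label{thm:tube}
There is a constant $r_0=r_0(z_0,M)>0$ such that for $\sigma<r<r_0\mu^{3/4}$ and
$z_0\le z\le\sqrt\mu$,
\begin{equation}
\label{eq:tube}
\P\bigl\{\tau_{\cB(r)}<z\bigr\}\le
\Bigl(1+\frac{r^2}{\sigma^2\mu}\max\{J(z),0\}\Bigr)
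\e^{-\kappa_0r^2/2\sigma^2}\;,
\end{equation}
where
\[
J(z)=\int_{z_0}^zx^{\det}_t\dd t\;,\qquad
\kappa_0=1-Cr\mu^{-3/4}-C\sigma^2/r^2\;.
\]
\end{thm}

This is proved in Appendix~\ref{app:tube}. The bound in
\cite[Theorem 6.2]{BGK} involves a mesh parameter $0<\Delta<\Delta_0$. Its
prefactor is $1+\mathit{const}\cdot r^2J(z)/(\Delta\sigma^2\mu)$, and its
exponent $\kappa_0$ loses a further $\cO(\Delta)$. That statement presupposes
$J(z)\ge0$, since otherwise the prefactor is negative for small $\Delta$. Thus
\eqref{eq:tube} implies it for every $\Delta\le1$.

\subsection{Early Jumps}

Now let $\zeta$ be the deviation from the weak canard. The process starts at
time $\sqrt\mu$ from an arbitrary point; by the Markov property, this also
covers paths started earlier. For $\eta>0$, let $\tau_{\cD(\eta)}$ be the
first-exit time from
\[
\cD(\eta)=\bigl\{(\zeta,z)\colon z\ge\sqrt\mu,\ |\zeta|<\eta\sqrt z\,\bigr\}\;,
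\]
where $|\cdot|$ is the Euclidean norm.

\begin{thm}[Leaving the weak canard]
\label{thm:escape}
For all $\eta>0$, $0<\mu\le1$ and $z\ge2\sqrt\mu$,
\begin{equation}
\label{eq:escape}
\P\bigl\{\tau_{\cD(\eta)}>z\bigr\}\le
36\,\e^4\,\frac{(1+\eta)\eta^2z}{\sigma\sigma'}
\exp\Bigl\{-\frac{2z^2}\mu+4\eta\sqrt z+\frac{4(\sigma')^2z}\mu\Bigr\}\;.
\end{equation}
Consequently there is a $\kappa=\kappa(\eta,M)>0$ such that, if
$\sigma\le\min\{1/\e,\mu^{1/4}\}$, then
\begin{equation}
\label{eq:escape2}
\P\bigl\{\tau_{\cD(\eta)}>z\bigr\}\le
\exp\Bigl\{1-\frac{\kappa z^2}{\mu|\log\sigma|}\Bigr\}
\qquad\text{for all } z\ge\sqrt\mu\;.
\end{equation}
\end{thm}

The proof is in Appendix~\ref{app:escape}. For small $\sigma$ with
$\sigma|\log\sigma|^{\gamma_1}\le\mu^{3/4}$, \cite[Theorem 6.4]{BGK} bounds the
same probability by
\[
C_0|\log\sigma|^{\gamma_2}\e^{-\kappa(z^2-\mu)/(\mu|\log\sigma|)}\;.
\]
This follows from \eqref{eq:escape2}, with $C_0=\e$ and any
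$\gamma_1,\gamma_2\ge0$. The estimate \eqref{eq:escape} is more precise. For
fixed $a>0$ and $\eta$, it shows that the probability of staying in $\cD(\eta)$
until $z=\sqrt{(1+a)\mu|\log\sigma|}$ is at most $\sigma^{2a-o(1)}$ as
$\sigma\to0$, uniformly in $\mu\in[\sigma^4,1]$.

\section{Final Remarks}
\label{sec:final}

As in \cite{BGK}, the results are stated in blown-up coordinates. For the normal
form with time-scale ratio $\epsilon$, replace $(x,y,z)$ by
$(\epsilon^{-1/2}x,\epsilon^{-1}y,\epsilon^{-1/2}z)$ and $(\sigma,\sigma')$ by
$\epsilon^{-3/4}(\sigma,\sigma')$. In \cite[Section 6.3]{BGK}, the width
$\sigma\mu^{-1/4}$ of the tube at the fold is compared with a separate
deterministic estimate on the spacing of canards. We neither use nor reprove
that estimate.

For small $\mu$, Assumption \eqref{eq:H} holds for all solutions which start in
a fixed compact subset of $\{y>x^2-\frac12\}$, a neighbourhood of the critical
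manifold. Indeed, $\omega=y-x^2+m/2$ satisfies $\dot u=\omega-\frac12$ and
$\dot\omega=-2u\omega+2z(\omega-\frac12)$. Hence
$\Lambda=u^2+\omega-\frac12\log\omega$ satisfies
$\dot\Lambda=2z(\omega-\frac12)^2/\omega\le0$ for $z\le0$, and $|x^{\det}|<M$ on
$[z_0,0]$ for a suitable $M$. The proof of \eqref{eq:a} applies on any longer
interval $[z_0,z']\subset[z_0,\sqrt\mu\,]$ on which $|x^{\det}|\le M$. It gives
$|x^{\det}|\le\sqrt\mu+C\e^{-c/\mu}$ on $[0,z']$, so the level $M$ is not reached
up to time $\sqrt\mu$.

\appendix

\section{Proof of Proposition~\ref{prop:contraction} (Contraction)}
\label{app:contraction}

\subsection{An Energy Identity}

On $[z_0,\sqrt\mu\,]$, consider an oscillator
\begin{equation}
\label{eq:osc}
\dot q=p\;,\qquad\dot p=2zp-g(q)+k(z)p
\end{equation}
and its energy
\[
E=\frac12(p-zq)^2+\Bigl(\frac{z^2}2+\frac\mu4\Bigr)q^2+\int_0^qg(q')\dd q'\;.
\]
The three terms of $E$ have derivatives
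\[
(p-zq)\Bigl(zp-g(q)-\frac\mu2q+kp\Bigr)\;,\qquad
\frac\mu2zq^2+\Bigl(z^2+\frac\mu2\Bigr)pq\;,\qquad p\,g(q)\;,
\]
which add up to
\begin{equation}
\label{eq:energy}
\dot E=z\bigl[p^2+qg(q)+\mu q^2\bigr]+kp(p-zq)\;.
\end{equation}
Suppose that $\int|k|\dd z\le C\mu$, and that $q$ stays in an interval around
$0$ on which $qg(q)\asymp q^2$. Since $z$ is bounded, both $E$ and the square
bracket in \eqref{eq:energy} are $\asymp p^2+q^2$. For a nonzero solution and
$t\le z$ we may therefore divide by $E$ and integrate:
\begin{equation}
\label{eq:logE}
\log\frac{E(z)}{E(t)}=\frac2\mu\int_t^zs\,\theta(s)\dd s+\cO(1)\;,
\qquad\text{where }\theta\asymp1\;.
\end{equation}
The times $s\in[0,\sqrt\mu\,]$ contribute only $\cO(1)$. Thus
\begin{equation}
\label{eq:decay}
E(z)\le C\e^{-c(t^2-z^2)/\mu}E(t)\;.
\end{equation}

\subsection{Two Applications}

\begin{proof}[Proof of \eqref{eq:a}]
By \eqref{eq:H}, $u$ is bounded. So is $v$. Indeed, on a $z$-interval of length
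$\mu/2$ it varies by $\cO(1)$, and by the mean value theorem the interval
contains a point where $\dot u$, hence $v=\dot u-2zu+u^2$, is $\cO(1)$.

Put $q=\e^{-v/m}-1$ and $p=u\e^{-v/m}$. By \eqref{eq:uv}, $\dot q=p$ and
$\dot p=(v+2zu)\e^{-v/m}$. This is \eqref{eq:osc} with $k=0$ and
$g(q)=m(1+q)\log(1+q)$. As $v$ is bounded, $qg(q)\asymp q^2$ and
$p^2+q^2\asymp u^2+v^2$. Now apply \eqref{eq:decay} with $t=z_0$, and then
\eqref{eq:chord}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:b} and \eqref{eq:c}]
Write a solution of \eqref{eq:lin} as $\zeta=(p,-mq)^T$. Since $x^{\det}=u-z$,
we obtain \eqref{eq:osc} with $g(q)=mq$ and $k=-2u$. Here $E\asymp|\zeta|^2$,
and $\int|k|\dd z\le C\mu$ by \eqref{eq:a}.

Let $h=z-t$. For $z\le\sqrt\mu$ we have $-z\ge\lambda(z)-3\sqrt\mu$, so
\[
t^2-z^2=h^2-2zh\ge2\lambda(z)h+h^2-6\sqrt\mu\,h\ge2\lambda(z)h-9\mu\;.
\]
Thus \eqref{eq:decay} gives \eqref{eq:b}. If $h\le\mu/\lambda(z)$, then
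$\int_t^z|s|\dd s\le h|z|+h^2\le2\mu$. In that case \eqref{eq:logE} gives
$E(z)\asymp E(t)$, which proves \eqref{eq:c}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cov} (Covariance)}
\label{app:cov}

A solution of $\dot Y=AY+YA^T+R(z)$ has the representation
\begin{equation}
\label{eq:duhamel}
Y(z)=U(z,z_0)Y(z_0)U(z,z_0)^T+\frac2\mu\int_{z_0}^zU(z,t)R(t)U(z,t)^T\dd t\;.
\end{equation}
We apply it first to the covariance and then to its derivative.

\begin{proof}[Proof of \eqref{eq:size}]
Take $Y=V$ or $Y=\Vbar$, with $R=\Gamma$. By \eqref{eq:b},
$\|Y(z)\|\le C+C/\lambda(z)\le C/\lambda(z)$.

Both terms in \eqref{eq:duhamel} are positive semidefinite. If
$z-z_0\ge\mu/\lambda(z)$, then by \eqref{eq:c} the integrand is at least $c\Id$
on $[z-\mu/\lambda(z),z]$, and the lower bound follows. Otherwise
$z-z_0<\mu/\lambda(z)\le\sqrt\mu\le|z_0|/2$. Then $\lambda(z)\ge|z_0|/2$ and
$z<z_0+2\mu/|z_0|$, so only $\Vbar$ has to be considered. For $\Vbar$, the first
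term in \eqref{eq:duhamel} is at least $c\Id$ by \eqref{eq:c}, which suffices
because $\lambda(z)\ge|z_0|/2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:shape}]
We treat $V$; the argument for $\Vbar$ is identical. Differentiating
\eqref{eq:V} shows that $Y=\dot V$ satisfies \eqref{eq:duhamel} with
$R=\dot AV+V\dot A^T$, and $\|Y(z_0)\|\le C$. We have
$\|\dot A\|=|2\dot u-\mu|$, so \eqref{eq:uv}, \eqref{eq:a} and \eqref{eq:size}
give
\[
\|R(t)\|\le C\,\frac{\mu+\e^{-c(t-z_0)/\mu}}{\lambda(t)}
\le C\bigl(\sqrt\mu+\e^{-c(t-z_0)/\mu}\bigr)\;.
\]
For the second inequality, note that $\lambda(t)\ge|z_0|/2$ when $t\le z_0/2$,
while the exponential is $\cO(\mu)$ when $t\ge z_0/2$. Inserting this and
\eqref{eq:b} into \eqref{eq:duhamel} yields
\[
\|\dot V(z)\|\le C+C\sqrt\mu/\lambda(z)\le C\;.
\]
Two of the entries of \eqref{eq:V} read
\[
2mV_{12}=\rho^2-\dot V_{22}\;,\qquad
V_{22}-V_{11}=\dot V_{12}+2x^{\det}V_{12}+\mu V_{11}\;.
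\]
The first shows that $V_{12}=\cO(1)$. Since $\mu V_{11}=\cO(\sqrt\mu)$, the
second then shows that $V_{22}-V_{11}=\cO(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tube} (Concentration)}
\label{app:tube}

\subsection{Reduction to the Linear Process}

For $t\le\tau_{\cB(r)}$, \eqref{eq:size} gives $\xi_t^2\le Cr^2/\sqrt\mu$. By
variation of constants, \eqref{eq:size} and \eqref{eq:b}, it follows that for
$z\le\tau_{\cB(r)}$,
\[
|\zeta_z-\zeta^0_z|_z
\le C\lambda(z)^{1/2}\,\frac2\mu\int_{z_0}^z\|U(z,t)\|\,\xi_t^2\dd t
\le\frac{Cr^2}{\lambda(z)^{1/2}\sqrt\mu}\le Kr^2\mu^{-3/4}\;,
\]
with a constant $K=K(z_0,M)$. Take $r_0=1/K$ and $r'=r(1-Kr\mu^{-3/4})>0$, and
let $\tau'$ be the first time at which $|\zeta^0_z|_z=r'$. Then
$\tau_{\cB(r)}<z$ implies $\tau'<z$.

\subsection{The Linear Estimate}

Set $\gamma=1-\sigma^2/r^2\in(0,1)$ and
\[
F_z=\exp\bigl\{\gamma|\zeta^0_z|_z^2/2\sigma^2\bigr\}\;.
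\]
By \eqref{eq:V}, the matrix $N=\Vbar^{-1}$ satisfies
$\dot N=-NA-A^TN-N\Gamma N$. The terms containing $A$ therefore cancel in
It\^o's formula, which becomes
\[
\mathrm dF_z=\frac\gamma\mu\Bigl[\Tr(\Gamma N)
-\frac{1-\gamma}{\sigma^2}\langle N\zeta^0_z,\Gamma N\zeta^0_z\rangle\Bigr]F_z\dd z
+\frac\gamma{\sigma^2}F_z\langle N\zeta^0_z,\mathrm dB_z\rangle\;.
\]
The square bracket is at most $C$ by \eqref{eq:size}, and the stochastic
integrand is bounded up to time $\tau'$. Hence $\phi(z)=\E F_{z\wedge\tau'}$
satisfies
\begin{equation}
\label{eq:phi}
\phi(z)\le1+\frac C\mu\int_{z_0}^z\E\bigl[F_t1_{\{t<\tau'\}}\bigr]\dd t\;.
\end{equation}
By \eqref{eq:duhamel} we have $0\le V\le\Vbar$, so a Gaussian integral gives
\[
\E F_t=\det\bigl(\Id-\gamma V(t)N(t)\bigr)^{-1/2}\le\frac1{1-\gamma}
=\frac{r^2}{\sigma^2}\;.
\]
Therefore $\phi(z)\le1+Cr^2(z-z_0)/(\sigma^2\mu)$.

It remains to express this in terms of $J$. By \eqref{eq:chord} and
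\eqref{eq:a},
\[
J(z)=\tfrac12(z_0^2-z^2)+\int_{z_0}^zu_t\dd t\ge c(z-z_0)-C\mu\;.
\]
So either $z-z_0\le CJ(z)$ or $z-z_0\le C\mu$. In the second case
$\phi(z)\le C$ by Gronwall's inequality, since the integrand in \eqref{eq:phi}
is at most $\phi(t)$. In both cases Markov's inequality yields
\[
\P\{\tau'<z\}\le\phi(z)\,\e^{-\gamma(r')^2/2\sigma^2}
\le C\Bigl(1+\frac{r^2}{\sigma^2\mu}\max\{J(z),0\}\Bigr)
\e^{-\gamma(r')^2/2\sigma^2}\;.
\]
Finally $\gamma(r'/r)^2\ge1-2Kr\mu^{-3/4}-\sigma^2/r^2$, and the factor $C$ is
absorbed by subtracting $2(\log C)\sigma^2/r^2$ from $\kappa_0$. This proves
\eqref{eq:tube}.\qed

\section{Proof of Theorem~\ref{thm:escape} (Early Jumps)}
\label{app:escape}

Around the weak canard, \eqref{eq:zeta} is
\begin{equation}
\label{eq:weak}
\mathrm d\zeta_z=\frac2\mu b(\zeta_z,z)\dd z+\mathrm dB_z\;,\qquad
b(\zeta,z)=\begin{pmatrix}\chi+2z\xi-\xi^2\\-m\xi\end{pmatrix}\;.
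\end{equation}
For each continuous path $B$, this is an ODE for $\zeta-B$ whose right-hand side
is continuous in time and polynomial in space. Its solution maps are therefore
injective and $C^1$ where defined, and Liouville's formula applies to them.

Write $\tau=\tau_{\cD(\eta)}$, and set
\[
\delta=\frac1{36(1+\eta)}\;,\qquad z_1=\sqrt\mu+\delta\mu\le\sqrt{2\mu}\;.
\]
Fix $z\ge2\sqrt\mu$. We use the noise on $[\sqrt\mu,z_1]$ to spread out the
initial point, and the flow on $[z_1,z]$ to expand area.

\subsection{Expansion of Area}

Let $\cS\subset\R^2$ be the set of points from which the solution of
\eqref{eq:weak}, started at time $z_1$, stays in $\cD(\eta)$ throughout
$[z_1,z]$. This random open set depends only on the increments of $B$ after
$z_1$. Membership in $\cS$ is an open condition on the point and the noise path
jointly, so Fubini's theorem applies below.

\begin{lem}
\label{lem:area}
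We have
\[
\E\bigl[\area(\cS)\bigr]\le\pi\eta^2z\,
\exp\Bigl\{-\frac{2(z^2-z_1^2)}\mu+4\eta\sqrt z+\frac{4(\sigma')^2z}\mu\Bigr\}\;.
\]
\end{lem}

\begin{proof}
Let $\Phi\colon\zeta_{z_1}\mapsto\zeta_z$ be the solution map on $\cS$, and let
$G=B^{(2)}_z-B^{(2)}_{z_1}$. The divergence of $b(\cdot,t)$ is $2t-2\xi$, and the
second component of \eqref{eq:weak} says that
\[
\chi_z-\chi_{z_1}-G=-\frac{2m}\mu\int_{z_1}^z\xi_t\dd t\;.
\]
Liouville's formula thus gives
\[
\log\det D\Phi=\frac2\mu\int_{z_1}^z(2t-2\xi_t)\dd t
=\frac{2(z^2-z_1^2)}\mu+\frac2m(\chi_z-\chi_{z_1}-G)\;.
\]
On $\cS$ we have $|\chi_z-\chi_{z_1}|\le2\eta\sqrt z$, and $\Phi$ maps $\cS$
injectively into a disc of area $\pi\eta^2z$. By the change-of-variables formula,
\[
\area(\cS)\le\pi\eta^2z\,
\exp\Bigl\{-\frac{2(z^2-z_1^2)}\mu+4\eta\sqrt z+\frac2mG\Bigr\}\;.
\]
Since $G$ is a centred Gaussian of variance at most $2(\sigma')^2z/\mu$ and
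$m\ge1$, we have $\E\,\e^{2G/m}\le\e^{4(\sigma')^2z/\mu}$.
\end{proof}

\subsection{Sets of Small Area Are Missed}

\begin{lem}
\label{lem:density}
For every initial point at time $\sqrt\mu$ and every Borel set $S\subset\R^2$,
\[
\P\bigl\{\tau>z_1,\ \zeta_{z_1}\in S\bigr\}
\le\frac{\area(S)}{\pi\delta\sigma\sigma'}\;.
\]
\end{lem}

\begin{proof}
For $t\in[\sqrt\mu,z_1]$, write
\[
B_t-B_{\sqrt\mu}=\frac{t-\sqrt\mu}{\delta\mu}X+\beta_t\;,\qquad
X=B_{z_1}-B_{\sqrt\mu}\;.
\]
The Gaussian vector $X$ is independent of the bridge $\beta$, and its density is
at most $1/(4\pi\delta\sigma\sigma')$.

Fix $\beta$. Take two values $X,X'$ whose solutions both stay in $\cD(\eta)$ up
to time $z_1$, and let $d_t$ be the difference of these solutions. The
cross-sections of $\cD(\eta)$ are convex, and on them
$\|D_\zeta b\|\le|2t-2\xi|+m\le6(1+\eta)$ for $t\le z_1$. As
$\frac2\mu\cdot6(1+\eta)\cdot\delta\mu=\frac13$, integrating \eqref{eq:weak}
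gives
\[
\Bigl|d_t-\frac{t-\sqrt\mu}{\delta\mu}(X-X')\Bigr|\le\frac13\sup|d|\;,
\]
where the supremum is over $[\sqrt\mu,z_1]$. This implies first that
$\sup|d|\le\frac32|X-X'|$, and then that $|d_{z_1}|\ge\frac12|X-X'|$.

The values of $X$ for which $\tau>z_1$ and $\zeta_{z_1}\in S$ are thus the image
of a subset of $S$ under a $2$-Lipschitz map. They form a set of area at most
$4\area(S)$. Multiply by the bound on the density of $X$, and average over
$\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
The event $\{\tau>z\}$ equals $\{\tau>z_1,\ \zeta_{z_1}\in\cS\}$, and $\cS$ is
independent of the path up to time $z_1$. Conditioning on the later increments
of $B$ and using Lemma~\ref{lem:density}, we get
\[
\P\{\tau>z\}\le\frac{\E[\area(\cS)]}{\pi\delta\sigma\sigma'}\;.
\]
Lemma~\ref{lem:area} and $z_1^2\le2\mu$ now give \eqref{eq:escape}.

Next let $\sigma\le\min\{1/\e,\mu^{1/4}\}$ and $Z=z/\sqrt\mu\ge z$. The exponent
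in \eqref{eq:escape} is at most $-2Z^2+4\eta\sqrt Z+4M^2Z$. Hence there is an
$L=L(\eta,M)\ge\e^4$ such that
\[
\P\{\tau>z\}\le L\sigma^{-2}\e^{-Z^2}
\]
for $Z\ge2$. This also holds for $1\le Z\le2$, where the right-hand side exceeds
$1$. Put $\kappa=1/(2+\log L)$ and $\vartheta=\kappa/|\log\sigma|\le1$. Since
$|\log\sigma|\ge1$, we have $(L\sigma^{-2})^\vartheta\le\e$, and so
\[
\P\{\tau>z\}\le\P\{\tau>z\}^\vartheta\le\e^{1-\vartheta Z^2}\;.
\]
This is \eqref{eq:escape2}.
\end{proof}

\end{document}
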